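\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tS}{\widetilde S}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newenvironment{Proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{Existence of odd cohomology on Chow varieties of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The Chow variety $C_{p,d}(\P^n)$ parametrizes effective $p$-dimensional cycles of degree $d$ in complex projective space. In the classical cases
\begin{gather*}
C_{0,d}(\P^n)=\Sym^d\P^n,\\
C_{p,1}(\P^n)=Gr_{p+1}(\C^{n+1}),\\
C_{n-1,d}(\P^n)=\P^{\binom{n+d}{d}-1}
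\end{gather*}
its rational homology lies in even degrees and is spanned by algebraic cycles.

Several general results point in the same direction. H.~B.~Lawson (\cite{Lawson}) proved that the limit of the spaces $C_{p,d}(\P^n)$ as $d\to\infty$ has the homotopy type of $K(\Z,2)\times\cdots\times K(\Z,2n-2p)$. H.~B.~Lawson and S.~S.-T.~Yau (\cite{LawsonYau}) computed the Euler characteristic of $C_{p,d}(\P^n)$. W.~Hu (\cite{Hu}) showed that its virtual Hodge numbers add up to zero along every line $r-s=i$ with $i\ne0$. Y.~Chen and W.~Hu (\cite{ChenHu}) conjecture that all odd Betti numbers of $C_{p,d}(\P^n)$ vanish, and that its Chow groups agree with its homology groups, at least rationally.

For a complex variety $X$, let $h_k^{r,s}(X)$ be the Hodge numbers of the mixed Hodge structure on $H^k_c(X,\Q)$ (\cite{Deligne}). For $i\in\Z$ and $\eps\in\Z/2$ put
\begin{gather*}
\beta_i^\eps(X):=\sum_{k\equiv\eps\bmod 2}\ \sum_{r-s=i}h_k^{r,s}(X).
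\end{gather*}

\begin{theorem}
There exist integers $i\ne0$ and $d_0$ such that, whenever $1\le p\le n-2$ and $d\ge d_0$, the variety $X=C_{p,d}(\P^n)$ satisfies
\begin{gather*}
\beta_i^0(X)>0,\qquad\beta_i^1(X)>0.
\end{gather*}
In particular, $X$ has a nonzero odd Betti number, and for some $q$ the cycle class map $CH_q(X)\otimes\Q\to H_{2q}(X,\Q)$ is not surjective.
\end{theorem}

The last assertion follows from $\beta_i^0(X)>0$, because the classes of $q$-cycles span a Hodge substructure of type $(-q,-q)$. The examples above show that the range of $p$ cannot be enlarged. Thus the odd Betti numbers vanish for all $d$ if and only if $p=0$ or $p\ge n-1$.

Varieties are reduced but may be reducible. Sums, cones and direct images of cycles define morphisms of Chow varieties, at least after seminormalization (\cite[Chapter I]{Kollar}). A proper bijective morphism is a homeomorphism, so it does not change the numbers $h_k^{r,s}$. We need two auxiliary facts. The first is the localization theorem with Hodge types taken into account.

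\begin{lemma}\label{local}
Let $\C^*$ act on a projective variety $X$ with fixed locus $F$. For every $i$ there is an integer $\tau_i\ge0$ such that
\begin{gather*}
\beta_i^\eps(X)=\beta_i^\eps(F)+\tau_i\quad\text{for both values of $\eps$}.
\end{gather*}
\end{lemma}
\begin{Proof}
The equivariant cohomology group $H^k_{\C^*}(X)$ equals the cohomology of $(X\times(\C^N\setminus0))/\C^*$ for large $N$, so it has a mixed Hodge structure. The generator $t\in H^2_{\C^*}(pt)$ has type $(1,1)$. Let $N^\eps$ be the sum of the components of type $(r,s)$ in Deligne's splitting of $H^k_{\C^*}(X,\C)$, over all $k\equiv\eps$ and $r-s=i$. This is a finitely generated graded $\C[t]$-module. The restriction $H^*_{\C^*}(X)\to H^*(F)[t]$ becomes an isomorphism after inverting $t$, hence $N^\eps$ has rank $\beta^\eps_i(F)$.

Let $\kappa^\eps$ be the dimension of the kernel of $t$ on $N^\eps$. Then $\dim N^\eps/tN^\eps=\beta_i^\eps(F)+\kappa^\eps$. The Gysin sequence
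\begin{gather*}
H^{k-2}_{\C^*}(X)(-1)\xrightarrow{t}H^k_{\C^*}(X)\to H^k(X)\to H^{k-1}_{\C^*}(X)(-1)\xrightarrow{t}H^{k+1}_{\C^*}(X)
\end{gather*}
is an exact sequence of mixed Hodge structures. It gives $\beta_i^\eps(X)=\dim N^\eps/tN^\eps+\kappa^{\eps+1}$. So we can take $\tau_i=\kappa^0+\kappa^1$.
\end{Proof}

Write $C_d=C_{1,d}(\P^3)$, and let $I_d\subset C_d$ be the open subset of reduced irreducible curves. The second fact is a dimension estimate of the kind used by D.~Eisenbud and J.~Harris (\cite{EisenbudHarris}).

\begin{lemma}\label{dim}
If all curves in a constructible subset $T\subset I_d$ have geometric genus at most $g$, then $\dim T\le4d+g$.
\end{lemma}
\begin{Proof}
We may assume that $T$ is irreducible. After shrinking $T$, there is a point $o$ that lies on none of the curves and from which they all project birationally to $\P^2$. By Zariski's theorem, a family of distinct irreducible plane curves of degree $d$ and geometric genus at most $g$ has dimension at most $3d+g-1$ (\cite{Zariski,Severi}). Fix one such plane curve, with normalization $\nu\colon C\to\P^2$. A curve of $T$ above it is determined by a fourth coordinate, that is, by a section of $\nu^*\mathcal O(1)$. Since $h^0(C,\nu^*\mathcal O(1))\le d+1$, the estimate follows.
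\end{Proof}

{\noindent{\bf Proof of the Theorem\/}.}
We first use cones to pass to space curves. Let $p\ge1$, and let $\C^*$ act on $\P^n$ by scaling the last coordinate. It fixes a hyperplane $\P^{n-1}$ and a point $o$. An invariant irreducible subvariety of dimension $p$ either lies in $\P^{n-1}$ or is a cone with vertex $o$. Hence, as in \cite{LawsonYau}, the map $(Z,Z')\mapsto Z+\mathrm{cone}(Z')$ is a proper bijection from
\begin{gather*}
\coprod_{a+b=d}C_{p,a}(\P^{n-1})\times C_{p-1,b}(\P^{n-1})
\end{gather*}
onto the fixed locus in $C_{p,d}(\P^n)$. Apply Lemma \ref{local} and keep only the terms with $a=0$ or $b=0$. We see that $\beta_i^\eps(C_{p,d}(\P^n))$ is at least as large as each of the numbers $\beta_i^\eps(C_{p,d}(\P^{n-1}))$ and $\beta_i^\eps(C_{p-1,d}(\P^{n-1}))$. By induction,
\begin{gather}\label{cones}
\beta_i^\eps(C_{p,d}(\P^n))\ge\beta_i^\eps(C_d)\quad\text{for $1\le p\le n-2$}.
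\end{gather}
A general one-parameter subgroup of the diagonal torus has finitely many fixed points on $C_d$, namely the sums of coordinate lines. So Lemma \ref{local} also gives
\begin{gather}\label{parity}
\beta_i^0(C_d)=\beta_i^1(C_d)\quad\text{for $i\ne0$}.
\end{gather}

Consider the Hodge--Deligne polynomial
\begin{gather*}
E(X)=\sum_{r,s}e^{r,s}(X)u^rv^s,\qquad e^{r,s}(X)=\sum_k(-1)^kh_k^{r,s}(X).
\end{gather*}
It is additive and multiplicative, it is defined for constructible sets, and it is preserved by bijective morphisms. Its total degree is $2\dim X$. Put $L=uv$. For a polynomial $f(u,v)$, denote by $f_{(i)}$ the sum of its terms in $u^rv^s$ with $r-s=i$. The operation $f\mapsto f_{(i)}$ is $\Z[L]$-linear. By (\ref{cones}) and (\ref{parity}), it is enough to find $i\ne0$ such that $E(C_d)_{(i)}\ne0$ for all large $d$. The main step is the following.

\begin{lemma}\label{main}
For all sufficiently large $d$ we have $E(I_d)_{(21)}\ne0$.
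\end{lemma}

We postpone its proof and finish the proof of the Theorem.

Let constructible subsets $T_j\subset I_j$ be given for all $j\ge1$. Let $T^{(d)}$ be the set of cycles of degree $d$ whose components all belong to $\bigcup T_j$. It is the bijective image of the disjoint union of the products $\prod_j\Sym^{k_j}T_j$ with $\sum jk_j=d$. The formula for the Hodge--Deligne polynomials of symmetric powers (\cite{Cheah}) gives
\begin{gather}\label{exp}
\sum_{d\ge0}E(T^{(d)})t^d=\prod_{j\ge1}\prod_{r,s}(1-u^rv^st^j)^{-e^{r,s}(T_j)}.
\end{gather}
Therefore $E(T^{(d)})\in\Z[L]$ for all $d$ if and only if $E(T_j)\in\Z[L]$ for all $j$.

Let $P_d\subset C_d$ be the set of cycles all of whose components are planar, and let $Q_d\subset C_d$ be the set of cycles with no planar component. Then
\begin{gather}\label{PQ}
E(C_d)=\sum_{j=0}^dE(P_{d-j})E(Q_j).
\end{gather}
The cycles of a given degree in a fixed plane form a projective space. So by (\ref{exp}) the set of irreducible curves of degree $j$ in this plane has its polynomial in $\Z[L]$. The irreducible planar curves of degree $j$ in $\P^3$ form a Grassmannian if $j=1$, and a Zariski locally trivial bundle over the dual $\P^3$ if $j\ge2$. Using (\ref{exp}) again, we get $E(P_d)\in\Z[L]$ for all $d$.

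By Lemma \ref{main} and (\ref{exp}), there is a least $j_0$ with $E(Q_{j_0})\notin\Z[L]$. Choose $i\ne0$ with $E(Q_{j_0})_{(i)}\ne0$. From (\ref{PQ}) we obtain
\begin{gather}\label{top}
E(C_d)_{(i)}=\sum_{j=j_0}^dE(P_{d-j})\,E(Q_j)_{(i)}.
\end{gather}
Let us compare the degrees of the summands. Sums of $k$ plane curves of degrees $j_1,\ldots,j_k$ with $\sum j_l=d$ depend on at most
\begin{gather*}
\sum_l\left(\frac{j_l(j_l+3)}2+3\right)\le\frac{d(d+3)}2-\binom k2+3k\le\frac{d(d+3)}2+6
\end{gather*}
parameters. Thus $d(d+3)\le\deg E(P_d)\le d(d+3)+12$. By Castelnuovo's bound, an irreducible nonplanar curve of degree $j$ has genus at most $j^2/4$. Lemma \ref{dim}, applied to each component, gives $\dim Q_j\le4j+j^2/4$.

So the summand with $j=j_0$ in (\ref{top}) is nonzero and has degree at least $(d-j_0)(d-j_0+3)$. A summand with $j>j_0$ has degree at most
\begin{gather*}
\varphi(j)=(d-j)(d-j+3)+12+8j+j^2/2.
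\end{gather*}
The function $\varphi$ is convex. As $d\to\infty$,
\begin{gather*}
\varphi(j_0+1)=(d-j_0)(d-j_0+3)-2d+O(1),\qquad\varphi(d)=d^2/2+O(d).
\end{gather*}
Hence for large $d$ the first summand cannot be cancelled, and $E(C_d)_{(i)}\ne0$.
{{ $\square$}\smallskip\par}

{\noindent{\bf Proof of Lemma \ref{main}\/}.}
Let $d>12$. By B\'ezout's theorem, a curve from $I_d$ lies on at most one irreducible surface of degree at most $3$. Such a surface is rational unless it is a cone over a smooth plane cubic. Indeed, planes, quadrics and smooth cubic surfaces are rational, a cubic with a double point is rational by projection, and a cubic with a triple point is a cone over a plane cubic. So we have a decomposition into constructible sets
\begin{gather*}
I_d=I_d^{gen}\sqcup I_d^{rat}\sqcup I_d^{cone}.
\end{gather*}
Here $I_d^{gen}$ consists of the curves on no surface of degree at most $3$, the set $I_d^{rat}$ consists of the curves on a rational surface of degree at most $3$, and $I_d^{cone}$ consists of the curves on a cone over a smooth cubic.

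Halphen's bound says that a reduced irreducible curve of large degree $d$ that lies on no surface of degree at most $3$ has genus at most $d^2/8+O(d)$ (\cite{GrusonPeskine,Harris,CCD}). By Lemma \ref{dim},
\begin{gather}\label{gen}
\deg E(I_d^{gen})\le d^2/4+O(d).
\end{gather}
We shall show that $E(I_d^{rat})_{(21)}=0$, while $E(I_d^{cone})_{(21)}$ has degree $d^2/3+O(d)$.

Say that a variety $X$ is of \emph{Tate type} if $h_k^{r,s}(X)=0$ for all $k$ and all $r\ne s$. This property is preserved by products and by quotients by finite groups. If $Y\subset X$ is closed and two of the varieties $X$, $Y$, $X\setminus Y$ are of Tate type, then so is the third.

\begin{lemma}\label{rational}
Let $S\subset\P^3$ be an irreducible rational surface. Then the variety $I_d(S)=\{C\in I_d\mid C\subset S\}$ is of Tate type.
\end{lemma}
\begin{Proof}
Let $\pi\colon\tS\to S$ be a resolution that is an isomorphism over the smooth locus. Let $H=\pi^*\mathcal O(1)$, and let $A$ be an ample class on $\tS$. Since $\tS$ is rational, only finitely many effective classes $\gamma\in\Pic\tS$ have a given degree $A\cdot\gamma$. For such a class let $|\gamma|$ be the complete linear system, and let $|\gamma|^\circ\subset|\gamma|$ be the subset of prime divisors.

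We prove by induction on $A\cdot\gamma$ that $|\gamma|^\circ$ is of Tate type. Call the number of prime components of a divisor, counted with multiplicities, its length. The divisors of length at least $k$ form a closed subset of $|\gamma|$. It is the image of the proper addition map
\begin{gather*}
\coprod\ \prod_\delta\Sym^{k_\delta}|\delta|\to|\gamma|,
\end{gather*}
where $\delta$ runs over nonzero effective classes, and the union is over all $(k_\delta)$ with $\sum k_\delta=k$ and $\sum k_\delta\delta=\gamma$. The preimage of the locus of length exactly $k$ is $\coprod\prod\Sym^{k_\delta}|\delta|^\circ$, and it maps properly and bijectively onto this locus. For $k\ge2$ the locus is therefore of Tate type by induction. As $|\gamma|$ is a projective space, $|\gamma|^\circ$ is of Tate type too.

Remove from $I_d(S)$ the finitely many curves contained in the singular locus of $S$, and denote the rest by $U$. Let $U_a\subset U$ consist of the curves whose strict transform has $A$-degree at most $a$. If $D$ is effective and $\pi_*D=C\in U$, then $D$ is the strict transform of $C$ plus an effective sum of contracted curves. So $U_a$ is the intersection of $U$ with the union of the sets $\pi_*|\gamma|$ over $H\cdot\gamma=d$ and $A\cdot\gamma\le a$. In particular, $U_a$ is closed in $U$. These sets increase and exhaust $U$, so $U_a=U$ for large $a$, because $\C$ is uncountable.

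Consider the proper map $\pi_*$ on the disjoint union of the systems $|\gamma|$ with $H\cdot\gamma=d$ and $A\cdot\gamma=a$. It is bijective over $U_a\setminus U_{a-1}$. The preimage of this set is $\coprod|\gamma|^\circ$ without the finitely many prime divisors that map into the singular locus of $S$. Hence each $U_a\setminus U_{a-1}$ is of Tate type, and so is $I_d(S)$.
\end{Proof}

In the next two lemmas we use M.~Saito's theory of mixed Hodge modules (\cite{Saito}), in particular base change and the K\"unneth formula for direct images with compact supports.

\begin{lemma}\label{level}
Let $f\colon Y\to B$ be a morphism all of whose fibres are of Tate type. Then $E(Y)_{(i)}=0$ for $|i|>\dim B$.
\end{lemma}
\begin{Proof}
By additivity we may replace $B$ by the strata of a stratification. So we assume that $B$ is smooth and connected, and that each $R^kf_!\Q$ is an admissible variation of mixed Hodge structure. Its fibres are the groups $H_c^k(f^{-1}(b),\Q)$. Therefore each graded piece $\mathcal W$ of its weight filtration is a polarizable variation of a single type $(m,m)$. The monodromy of $\mathcal W$ preserves a lattice and a definite form, so it is finite.

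Take a finite \'etale cover $B'\to B$ that trivializes $\mathcal W$. Then $H^*_c(B,\mathcal W)$ is a direct summand of a sum of copies of $H^*_c(B',\Q)(-m)$. The Hodge types $(r,s)$ in $H_c^*(B',\Q)$ satisfy $0\le r,s\le\dim B$ (\cite{Deligne}), and a Tate twist does not change $r-s$. Since $E(Y)$ is an alternating sum of the Hodge polynomials of the groups $H_c^*(B,\mathcal W)$, the lemma follows.
\end{Proof}

The irreducible rational surfaces of degree at most $3$ form a constructible set of dimension $19$. The set of pairs $(S,C)$, where $S$ is such a surface and $C\in I_d(S)$, maps bijectively onto $I_d^{rat}$. Cut the set of surfaces into locally closed pieces and apply Lemmas \ref{rational} and \ref{level}. We get
\begin{gather}\label{rat}
E(I_d^{rat})_{(21)}=0.
\end{gather}

It remains to count curves on cones. Put
\begin{gather*}
h_d=\sum_{j\ge0}\max(d-3j,0).
\end{gather*}
Then $h_d-h_{d-1}=\lceil d/3\rceil$, so the sequence $h_d$ is increasing and convex, and $h_d=d^2/6+O(d)$.

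\begin{lemma}\label{cone}
For large $d$ the polynomial $E(I_d^{cone})_{(21)}$ is nonzero and has degree $2h_{d-19}+41$.
\end{lemma}
\begin{Proof}
Let $M\subset\P^9$ be the variety of smooth plane cubics. Fix a vertex $o\in\P^3\setminus\P^2$, and for $\Gamma\in M$ let $S_\Gamma$ be the cone over $\Gamma$. Let $Z_d\to M$ be the variety of pairs consisting of $\Gamma$ and an effective $1$-cycle of degree $d$ supported on $S_\Gamma$. Let $J_d\subset Z_d$ be the open subset where the cycle is reduced and irreducible. Letting the vertex vary, we get a Zariski locally trivial bundle over $\P^3$, so
\begin{gather}\label{vertex}
E(I_d^{cone})=E(\P^3)E(J_d).
\end{gather}

The assignment $(f\colon Y\to M)\mapsto f_!\Q$ defines a ring homomorphism from the Grothendieck ring $K_0(Var/M)$ to the Grothendieck ring of mixed Hodge modules on $M$. In the latter ring, let $V$ be the class of the variation $H^1(\Gamma,\Q)$, and write $L$ also for the class of $\Q(-1)$. Denote by $\int_M$ the Hodge--Deligne polynomial of compactly supported cohomology of $M$ with coefficients in a given class. Then $E(Y)=\int_Mf_!\Q$.

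We first compute the image $z_d$ of $[Z_d]$. Blowing up the vertex of $S_\Gamma$ gives a ruled surface $\rho\colon\tS_\Gamma\to\Gamma$. Its exceptional section $\Sigma$ satisfies $\Sigma^2=-3$ and $\rho_*\mathcal O(\Sigma)=\mathcal O\oplus\mathcal O(-1)$. The strict transform of an effective cycle of degree $d$ has class $m'\Sigma+\rho^*\mathcal A$ with $\mathcal A\in\Pic^d\Gamma$. Its intersection number with $\Sigma$ is $d-3m'\ge0$, so $m'\le m:=\lfloor d/3\rfloor$. Adding $(m-m')\Sigma$, we identify the effective cycles of degree $d$ on $S_\Gamma$ with the members of the linear systems $|m\Sigma+\rho^*\mathcal A|$, $\mathcal A\in\Pic^d\Gamma$. We have
\begin{gather*}
H^0(\tS_\Gamma,m\Sigma+\rho^*\mathcal A)=\bigoplus_{j=0}^mH^0(\Gamma,\mathcal A(-j)).
\end{gather*}
For $d\ge1$ this space has dimension $h_d$, except that it has dimension $h_d+1$ when $3\mid d$ and $\mathcal A=\mathcal O(d/3)$.

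As $\Gamma$ varies, these divisors form a variety that maps bijectively onto $Z_d$. It is projective over the relative Picard variety $\Pic^d\to M$, and its fibres are the linear systems just described. The powers of a relatively ample class give a basis of the cohomology of each fibre. The variety $\Pic^d$ is a torsor under the relative Jacobian, so it has class $1-V+L$. Thus $z_0=1$, and for $d\ge1$
\begin{gather}\label{zd}
z_d=(1-V+L)(1+L+\cdots+L^{h_d-1})+
\begin{cases}L^{h_d},&3\mid d,\\0,&3\nmid d.\end{cases}
\end{gather}
The same description shows that the fibres of $Z_d\to M$ have dimension $h_d$.

Next we isolate the irreducible curves by sieving on the largest component, as one does when counting irreducible polynomials in several variables (\cite{Carlitz}). Say that an element of $K_0(Var/M)$ has size at most $a$ if it is an integer combination of varieties whose fibres over $M$ have dimension at most $a$. Its polynomial $E$ then has degree at most $2a+18$. Bounds on sizes add under multiplication.

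Put $K=20$ and let $d\ge3K$. A cycle of degree $d$ has at most one component of degree greater than $d-K$, and such a component has multiplicity one. A cycle with no such component is a sum of two effective cycles of degrees $a$ and $d-a$ with $K\le a\le d-K$. To see this, split off a component of degree at least $K$ if there is one, and otherwise collect components until their total degree first reaches $K$. By convexity, $h_a+h_{d-a}\le h_K+h_{d-K}$. Therefore
\begin{gather}\label{sieve}
[Z_d]=\sum_{j=0}^{K-1}[Z_j][J_{d-j}]+R_d,
\end{gather}
where $R_d$ has size at most $h_K+h_{d-K}$.

Define $W_l\in K_0(Var/M)$ by $\sum W_lt^l=\left(\sum[Z_j]t^j\right)^{-1}$. For $d\ge4K$, multiply (\ref{sieve}) for the degree $d-l$ by $W_l$ and sum over $0\le l<K$. The terms $W_l[Z_j][J_{d-l-j}]$ with $l+j<K$ add up to $[J_d]$. In the terms with $l+j\ge K$, the factor $[J_{d-l-j}]$ has size at most $h_{d-K}$. So there is a constant $c$, independent of $d$, such that
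\begin{gather}\label{inverse}
[J_d]-\sum_{l=0}^{K-1}W_l[Z_{d-l}]\quad\text{has size at most $h_{d-K}+c$}.
\end{gather}

Regard the expressions (\ref{zd}) as polynomials in $L$ and $V$. They have degree at most one in $V$, and $z_1=1-V+L$. The images $w_l$ of the elements $W_l$ satisfy $w_0=1$ and $w_l=-\sum_{j=1}^lz_jw_{l-j}$. By induction, $w_l$ is a monic polynomial of degree $l$ in $V$ with coefficients in $\Z[L]$. Consequently
\begin{gather}\label{leading}
\sum_{l=0}^{19}w_lz_{d-l}=-(1+L+\cdots+L^{h_{d-19}-1})V^{20}+(\text{lower powers of $V$}).
\end{gather}
Since $\Lambda^2V=L$, the Clebsch--Gordan formula writes $V^j$ as $\Sym^jV$ plus a $\Z[L]$-combination of lower symmetric powers.

Finally we integrate over $M$. Let $Y$ parametrize the smooth members of the Hesse pencil, and let $G=(\Z/3)^2\rtimes SL_2(\Z/3)$ be the Hessian group (see \cite{Hesse}). Then $M=(PGL_3\times Y)/G$, where $G$ acts freely. The action on $PGL_3$ is by translations, so it is trivial on cohomology. The subgroup $(\Z/3)^2$ acts on each cubic of the pencil by translations, so it acts trivially on $V$. The curve $Y$ is the modular curve of level $3$, and its quotient stack by $SL_2(\Z/3)$ is $\mathcal M_{1,1}$. Hence
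\begin{gather*}
\int_M\Sym^jV=E(PGL_3)\,\sigma_j,
\end{gather*}
where $\sigma_j$ is the Hodge--Deligne polynomial of $H_c^*(\mathcal M_{1,1},\Sym^jV)$. The Eichler--Shimura isomorphism (see \cite{Zucker,Getzler}) gives $\sigma_0=L$, $\sigma_j=0$ for odd $j$, and
\begin{gather*}
\sigma_j=-1-s_{j+2}\,(u^{j+1}+v^{j+1})\quad\text{for even $j>0$}.
\end{gather*}
Here $s_k$ is the dimension of the space of cusp forms of weight $k$ for $SL_2(\Z)$. We have $s_{22}=1$, and $E(PGL_3)\in\Z[L]$ has total degree $16$. It follows that
\begin{gather*}
\left(\int_MV^j\right)_{(21)}=0\quad\text{for $j<20$},\qquad\left(\int_MV^{20}\right)_{(21)}=-u^{21}E(PGL_3).
\end{gather*}
Combining this with (\ref{inverse}) and (\ref{leading}), we find that $E(J_d)_{(21)}$ equals
\begin{gather*}
u^{21}E(PGL_3)\,(1+L+\cdots+L^{h_{d-19}-1})
\end{gather*}
up to a polynomial of degree at most $2h_{d-20}+2c+18$. The displayed polynomial has degree $2h_{d-19}+35$, and $h_{d-19}-h_{d-20}\to\infty$. So for large $d$ its leading term survives. Formula (\ref{vertex}) adds $6$ to the degree, which proves Lemma \ref{cone}.
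\end{Proof}

We have $2h_{d-19}+41=d^2/3+O(d)$. By (\ref{gen}) and (\ref{rat}), for large $d$ neither $I_d^{gen}$ nor $I_d^{rat}$ can cancel the leading term of $E(I_d^{cone})_{(21)}$. Lemma \ref{main} is proved.
{{ $\square$}\smallskip\par}

\begin{remark}
The proof also shows that, for large $d$, the class of $C_{1,d}(\P^3)$ in the Grothendieck ring of varieties is not a polynomial in the class of the affine line. It does not determine the least $d$ for which odd cohomology appears, or the degrees in which it lies.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Hesse} M. Artebani, I. Dolgachev. The Hesse pencil of plane cubic curves. Enseign. Math. 55 (2009), 235--273.
\bibitem{Carlitz} L. Carlitz. The distribution of irreducible polynomials in several indeterminates. Illinois J. Math. 7 (1963), 371--375.
\bibitem{Cheah} J. Cheah. On the cohomology of Hilbert schemes of points. J. Algebraic Geom. 5 (1996), 479--511.
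\bibitem{ChenHu} Y. Chen, W. Hu. Chow groups of Chow varieties. arXiv:2603.02244.
\bibitem{CCD} L. Chiantini, C. Ciliberto, V. Di Gennaro. The genus of projective curves. Duke Math. J. 70 (1993), 229--245.
\bibitem{Deligne} P. Deligne. Th\'eorie de Hodge III. Publ. Math. IH\'ES 44 (1974), 5--77.
\bibitem{EisenbudHarris} D. Eisenbud, J. Harris. The dimension of the Chow variety of curves. Compositio Math. 83 (1992), 291--310.
\bibitem{Getzler} E. Getzler. Resolving mixed Hodge modules on configuration spaces. Duke Math. J. 96 (1999), 175--203.
\bibitem{GrusonPeskine} L. Gruson, C. Peskine. Genre des courbes de l'espace projectif. Lecture Notes in Math. 687, Springer, 1978, 31--59.
\bibitem{Harris} J. Harris. The genus of space curves. Math. Ann. 249 (1980), 191--204.
\bibitem{Severi} J. Harris. On the Severi problem. Invent. Math. 84 (1986), 445--461.
\bibitem{Hu} W. Hu. On additive invariants of actions of additive and multiplicative groups. J. K-Theory 12 (2013), 551--568.
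\bibitem{Kollar} J. Koll\'ar. Rational curves on algebraic varieties. Springer, 1996.
\bibitem{Lawson} H. B. Lawson. Algebraic cycles and homotopy theory. Ann. of Math. 129 (1989), 253--291.
\bibitem{LawsonYau} H. B. Lawson, S. S.-T. Yau. Holomorphic symmetries. Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 557--577.
\bibitem{Saito} M. Saito. Mixed Hodge modules. Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.
\bibitem{Zariski} O. Zariski. Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes. Amer. J. Math. 104 (1982), 209--226.
\bibitem{Zucker} S. Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. Ann. of Math. 109 (1979), 415--476.
\end{thebibliography}

\end{document}
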